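\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}
\newcommand\bp{\noindent{\it Proof.}\ }
\newcommand\ep{\hfill$\square$\medskip}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\PK{\mathcal{P}_K(M)}

\begin{document}

\title{Duality for $K$-positive maps without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of St{\o}rmer's characterization of the dual cone of the
$K$-positive maps between matrix algebras. It uses neither the structure theorem
for $K$-positive maps nor a separation theorem, and it is valid for any set $K$
of positive maps. The structure theorem for matrix algebras follows as an
application.
\end{abstract}

\section*{Introduction}

Mapping cones were introduced by St{\o}rmer \cite{st86} in connection with
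extension problems for positive maps, and have since become a convenient language
for entanglement criteria. A mapping cone $K$ on $B(H)$ determines a cone $P(M,K)$
of operators, and through it the cone $\PK$ of $K$-positive maps from a matrix
algebra $M$ into $B(H)$; see section 1 for the definitions. The main result of
\cite{dual}, Theorem 1, describes the dual cone of $\PK$ in three ways and extends
the separability criterion of \cite{HHH}. Its proof rests on the structure theorem
\cite{st86}, Theorem 3.6, which provides generators for $\PK$. St{\o}rmer later
remarked that this can be avoided in the setting of \cite{map}, where $M=B(H)$ and
$K$ is symmetric. The calculation he points to, in Lemma 7 of that paper, uses the
invariance of $K$ under composition with completely positive maps, and the
$K$-positive maps are identified there with the help of the Hahn--Banach theorem.
Short calculations of the same kind were given by Skowronek \cite{Sk}, Johnston
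and St{\o}rmer \cite{JS}, Girard, Kye and St{\o}rmer \cite{GKS}, and Kye
\cite{Kye}. They find the dual of a cone of maps from its generators or its
invariance properties, so to deduce the theorem of \cite{dual} from them one must
first identify the $K$-positive maps.

In the present note we show that no such identification is needed. The cone
$P(M,K)$ is defined by linear inequalities, and each of these inequalities is
itself given by a $K$-positive map. The theorem follows at once from this
observation. We use no separation argument, and no closedness, convexity or
invariance of $K$, so the result holds for an arbitrary set of positive maps.
Section 1 contains the complete proof. In section 2 we reverse the order of
\cite{dual} and derive the structure theorem from the duality theorem.

\section{Dual cones}

In this section we prove the duality theorem, in the notation of \cite{dual}.
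Let $M=M_n$, with matrix units $e_{ij}$, and let $H$ be a finite dimensional
complex Hilbert space with a fixed orthonormal basis. We write $B(M,H)$ for the
linear maps of $M$ into $B(H)$, $CP(M,H)$ for the completely positive ones, and
$\mathcal{P}(H)$ for the positive maps of $B(H)$ into itself. The identity map is
$\iota$ and the transpose is $t$; on $M\otimes B(H)$ the latter is given by
$(a\otimes b)^t=a^t\otimes b^t$. For a complex number, ``$\geq0$'' means real and
nonnegative. Recall that a matrix $h$ is positive if and only if $h^t$ is, and if
and only if $\Tr(hy)\geq0$ for all $y\geq0$.

The \textit{Choi matrix} $C_\phi$ of $\phi\in B(M,H)$ and its \textit{dual
functional} $\tilde\phi$ on $M\otimes B(H)$ are
$$
C_\phi=\sum_{ij}e_{ij}\otimes\phi(e_{ij}),\qquad
\tilde\phi(a\otimes b)=\Tr(\phi(a)b^t),
$$
and the \textit{dual cone} of a set $S\subset B(M,H)$ is
$$
S^\flat=\{\phi\in B(M,H):\Tr(C_\phi C_\psi)\geq0\ \ \forall\psi\in S\}.
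$$
For a linear map $\alpha$ of $B(H)$ into itself put $\alpha^t=t\circ\alpha\circ t$,
and define $\alpha^*$ by $\Tr(\alpha(a)b)=\Tr(a\alpha^*(b))$. For a nonempty set
$K\subset\mathcal{P}(H)$ put $K^t=\{\alpha^t:\alpha\in K\}$ and
$$
P(M,K)=\{x\in M\otimes B(H):(\iota\otimes\alpha)(x)\geq0\ \ \forall\alpha\in K\}.
$$
A positive map $\psi\in B(M,H)$ is \textit{$K$-positive} if $\tilde\psi\geq0$ on
$P(M,K)$, and $\PK$ is the cone of these maps. One calls $K$ a \textit{mapping
cone} if it is a nonzero closed cone which contains
$x\mapsto a\alpha(bxb^*)a^*$ whenever $\alpha\in K$ and $a,b\in B(H)$. For such
$K$ the following is \cite{dual}, Theorem 1.

\begin{thm}\label{main}
Let $K$ be any nonempty subset of $\mathcal{P}(H)$, for example a mapping cone.
For every $\phi\in B(M,H)$ the four statements below are equivalent.
\enu{i} $\phi\in\PK^\flat$.
\enu{ii} $C_\phi\in P(M,K^t)$.
\enu{iii} $\tilde\phi\circ(\iota\otimes\alpha^*)$ is a positive functional for
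all $\alpha\in K$.
\enu{iv} $\alpha\circ\phi\in CP(M,H)$ for all $\alpha\in K^t$.
\end{thm}

Since $K$ need not be a cone, the PPT condition is obtained from a set with two
elements.

\begin{cor}\label{ppt}
Let $F=\{x\in M\otimes B(H):x\geq0,\ (\iota\otimes t)(x)\geq0\}$ and
$\phi\in B(M,H)$. Then $\phi$ and $t\circ\phi$ are both completely positive if and
only if $\Tr(C_\phi C_\psi)\geq0$ for every positive map $\psi$ with
$\tilde\psi\geq0$ on $F$.
\end{cor}
\bp
If $K=\{\iota,t\}$ then $K^t=K$ and $P(M,K)=F$, so this is the equivalence of (i)
and (iv).
\ep

Two lemmas precede the proof of the theorem. The first is standard, see
\cite{sep}, Lemma 5, \cite{dual}, Lemma 4, and \cite{C}. We include the
verification so that nothing has to be quoted.

\begin{lem}\label{choi}
Let $\phi\in B(M,H)$.
\enu{i} $\tilde\phi(x)=\Tr(C_\phi^tx)$ for all $x$, and every linear functional on
$M\otimes B(H)$ is the dual functional of a map in $B(M,H)$.
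\enu{ii} {\rm(Choi)} $\phi$ is completely positive if and only if $C_\phi\geq0$.
\end{lem}
\bp
(i) For $x=e_{ij}\otimes b$ both sides equal $\Tr(\phi(e_{ij})b^t)$. Every
functional has a density matrix, and every matrix in $M\otimes B(H)$ is of the form
$C_\phi^t$, since the values $\phi(e_{ij})$ can be chosen freely.

(ii) $C_\phi$ is the image under $\iota\otimes\phi$ of the positive matrix
$\sum e_{ij}\otimes e_{ij}$, which gives one direction. If $C_\phi\geq0$, write
$C_\phi=\sum_r v_rv_r^*$ and $v_r=\sum_i e_i\otimes V_re_i$, where $(e_i)$ is the
standard basis of $\mathbb{C}^n$ and $V_r\colon\mathbb{C}^n\to H$. Comparing blocks
gives $\phi(a)=\sum_rV_raV_r^*$, a completely positive map.
\ep

The second lemma takes the place of the structure theorem.

\begin{lem}\label{key}
An operator $x\in M\otimes B(H)$ lies in $P(M,K)$ if and only if
$\tilde\psi(x)\geq0$ for all $\psi\in\PK$.
\end{lem}
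\bp
Necessity is the definition of $K$-positivity. For sufficiency let $\alpha\in K$,
let $y\geq0$ in $M\otimes B(H)$, and use Lemma \ref{choi}(i) to choose
$\psi\in B(M,H)$ with
\begin{equation}\label{test}
\tilde\psi(z)=\Tr\big((\iota\otimes\alpha)(z)\,y\big),\qquad z\in M\otimes B(H).
\end{equation}
Then $\tilde\psi\geq0$ on $P(M,K)$, by the definition of that cone. If $a,b\geq0$
then $a\otimes b^t\in P(M,K)$, as $K$ consists of positive maps, so
$\Tr(\psi(a)b)=\tilde\psi(a\otimes b^t)\geq0$. Thus $\psi$ is a positive map, and
$\psi\in\PK$. By hypothesis $\Tr((\iota\otimes\alpha)(x)\,y)=\tilde\psi(x)\geq0$.
Since $y\geq0$ was arbitrary, $(\iota\otimes\alpha)(x)\geq0$.
\ep

\noindent{\it Proof of Theorem \ref{main}.}
For $\alpha\in K$ put $h_\alpha=(\iota\otimes\alpha)(C_\phi^t)$. We show that each
of (i)--(iv) says that $h_\alpha\geq0$ for all $\alpha\in K$.

By Lemma \ref{choi}(i),
$$
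\Tr(C_\phi C_\psi)=\Tr(C_\psi^tC_\phi^t)=\tilde\psi(C_\phi^t).
$$
Hence, by Lemma \ref{key}, (i) means that $C_\phi^t\in P(M,K)$, that is,
$h_\alpha\geq0$ for all $\alpha\in K$. Next,
$$
h_\alpha^t=\sum_{ij}e_{ij}\otimes\alpha\big(\phi(e_{ij})^t\big)^t
=(\iota\otimes\alpha^t)(C_\phi)=C_{\alpha^t\circ\phi}.
$$
This settles (ii) and, by Lemma \ref{choi}(ii), also (iv). Finally
$$
\tilde\phi\big((\iota\otimes\alpha^*)(y)\big)
=\Tr\big(C_\phi^t\,(\iota\otimes\alpha^*)(y)\big)=\Tr(h_\alpha y)
$$
for all $y$, which settles (iii).
\ep

We close the section with the origin of the ingredients. The three displayed
identities are essentially in \cite{dual}; the first is used there only after
Theorem 1 has been proved, to compute the second dual of $\PK$. Lemma \ref{key} is
an instance of the familiar rule that the third polar of a set equals the first,
which, unlike the bipolar theorem, is purely formal. That certain maps are
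$K$-positive directly from the definition was used, for symmetric mapping cones and
$M=B(H)$, in \cite{map}, Lemma 4(i). The point added here is that the functionals
(\ref{test}) already prove the theorem, so that one never has to ask which other
maps are $K$-positive.

\section{$K$-positive maps}

In this section, which is not needed for Theorem \ref{main}, we answer that last
question. For mapping cones the result is the matrix algebra case of \cite{st86},
Theorem 3.6. It is only here that a separation theorem enters.

\begin{thm}\label{structure}
Let $K$ be a nonempty subset of $\mathcal{P}(H)$. Then $\PK$ is the closed convex
cone $G$ generated by the maps $(\alpha^*)^t\circ\theta$ with $\alpha\in K$ and
$\theta\in CP(M,H)$.
\end{thm}
\bp
We have $(\alpha^*)^t=(\alpha^t)^*$, so for $\phi\in B(M,H)$
$$
\Tr\big(C_\phi\,C_{(\alpha^*)^t\circ\theta}\big)
=\Tr\big(C_\phi\,(\iota\otimes(\alpha^t)^*)(C_\theta)\big)
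=\Tr(C_{\alpha^t\circ\phi}\,C_\theta).
$$
By Lemma \ref{choi}(ii), $C_\theta$ runs through all positive matrices, and
$\phi\in G^\flat$ exactly when $\alpha^t\circ\phi$ is completely positive for all
$\alpha\in K$. Thus $G^\flat=\PK^\flat$ by Theorem \ref{main}. Now $G$ and $\PK$
are closed convex cones of positive maps. Their Choi matrices therefore form two
closed convex cones in the Euclidean space of self-adjoint matrices with inner
product $\Tr(xy)$, and these cones have the same dual. By the bipolar theorem a
closed convex cone in a Euclidean space is the dual of its dual, so $G=\PK$.
\ep

\end{document}
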